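# Line-of-Sight MIMO Capacity and the Optimality of ULAs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of a theorem of Do, Lee, and Lozano on line-of-sight multiantenna channels. The theorem bounds the capacity over all antenna arrangements by that of a channel with an SNR-dependent number of equal singular values, and states that uniform linear arrays (ULAs) attain this bound at low and high SNR, and asymptotically at every SNR. Here the bound follows from the Cauchy–Schwarz inequality and the two-square identity. Its attainment reduces to estimating one Frobenius norm, with no appeal to results on eigenvalue distributions. The proof also shows that, at every SNR, ULAs come within $4.6+1.15\ln N$ b/s/Hz of capacity, where $N$ is the number of antennas in the smaller array.

## I. Introduction

Wireless links at millimeter-wave and sub-terahertz frequencies depend mostly on line-of-sight (LOS) propagation. Multiple-input multiple-output (MIMO) transmission remains effective there, because at such short wavelengths the singular values of the channel can be shaped through the placement of the antennas. With the so-called Rayleigh spacing, two uniform linear arrays (ULAs) make all the singular values equal [1], as befits high SNR. With tight spacing they produce a single large one, as befits low SNR.

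The optimization of capacity over the antenna locations was considered by Chiurtu and Rimoldi [2], and SNR-dependent spacings were studied for sparse multipath by Sayeed and Raghavan [3]. For LOS channels, Do, Lee, and Lozano bounded the capacity over all arrangements [4], [5] and showed that ULAs meet the bound asymptotically [5].

The proof of the bound in [5], offered there as an alternative to the one in [4], first symmetrizes gains and powers. It then settles the case of two subchannels by examining a quartic, and reaches the general case by induction and a convergence lemma for infinitely repeated averaging. The asymptotic optimality of ULAs is deduced from the eigenvalue polarization theorems of [6], [7]. (Comparisons in this paper refer to the arXiv version of [5]; the proof in [4] has not been consulted.)

The present paper proves both halves of the theorem directly. Specifically:

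- The upper bound, in its sharp integer form, is read off the identity $(1+a^2)(1+b^2)=(a+b)^2+(1-ab)^2$ at a maximizer. This dispenses with the symmetrization, the quartic, the induction, and the averaging lemma.
- The spacing is rounded so that the channel is a block of a discrete Fourier transform (DFT) matrix, and power is allocated in proportion to the subchannel gains. The spectral efficiency is then at least a multiple of a squared Frobenius norm, which is estimated entry by entry. No polarization theorem is needed.
- The same argument bounds the shortfall from capacity for every finite size, uniformly in the SNR and in the ratio between the numbers of antennas.

The tools have precedents. The reduction to a problem on a simplex, and the comparison of two subchannels at a time, are in [5]. Perturbing two coordinates of a maximizer at a fixed sum is a classical device, used for instance by Hoeffding [8]; see also [9]. Comparing the trace of a truncated projection with the trace of its square is a standard technique associated with Landau [10], and it is applied to DFT blocks in [6]. Landau's eigenvalue theorem is brought to bear on LOS MIMO in [11]. What is added here is the way these tools are combined, in particular the use of the identity and the choice of spacing and powers.

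Sections II and III set up the model. The theorem is stated in Section IV (upper bound) and Section V (attainment), and these two parts are proved in Appendices A and B. Section VI, supported by Appendix C, translates the result into array rotations, and Section VII concludes.

## II. Channel Model and Capacity

The model is that of [5]. There are $N_{\rm t}$ transmit and $N_{\rm r}$ receive antennas, and we write $N=\min(N_{\rm r},N_{\rm t})$ and $N_{\sf max}=\max(N_{\rm r},N_{\rm t})$. The wavelength is $\lambda$, and the range $D$ is much larger than the apertures. The normalized channel $\boldsymbol H$ has entries $e^{-j2\pi D_{n,m}/\lambda}$, with $D_{n,m}$ the distance between receive antenna $n$ and transmit antenna $m$. Since these entries have unit modulus, the singular values satisfy

$$
\sum_{n=0}^{N-1}\sigma_n^2=N_{\rm r}N_{\rm t}. \tag{1}
$$

For $\mathsf{SNR}>0$, the capacity of $\boldsymbol H$ is [12]

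$$
C(\boldsymbol H,\mathsf{SNR})=\max_{p_n\ge0,\ \sum_n p_n=\mathsf{SNR}}\ \sum_{n=0}^{N-1}\log_2\!\left(1+p_n\sigma_n^2\right). \tag{2}
$$

The LOS capacity $C(\mathsf{SNR})$ is the supremum of (2) over all antenna placements.

## III. Array Structures

Consider ULAs with spacings $d_{\rm t},d_{\rm r}$ and elevation angles $\theta_{\rm t},\theta_{\rm r}$. In the small-aperture model of [1], [5], their channel is

$$
[\boldsymbol H_\eta]_{n,m}=e^{j2\pi\eta\, nm/N_{\sf max}},\qquad
\eta=\frac{d_{\rm r}d_{\rm t}N_{\sf max}\cos\theta_{\rm r}\cos\theta_{\rm t}}{\lambda D}, \tag{3}
$$

for $0\le n<N_{\rm r}$ and $0\le m<N_{\rm t}$, up to row and column phases that leave the singular values unchanged. As in [5], the channels $\boldsymbol H_\eta$ with $\eta\in[0,1]$ are among those over which $C(\mathsf{SNR})$ is defined.

## IV. Capacity Upper Bound

Let

$$
X=\sqrt{N_{\rm r}N_{\rm t}\,\mathsf{SNR}},\qquad g(\rho)=\rho\log_2\!\left(1+\frac{X^2}{\rho^2}\right). \tag{4}
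$$

If a channel obeying (1) has $\rho$ equal nonzero singular values, then splitting the power evenly among them achieves $g(\rho)$. Appendix A shows that no channel outperforms the best of these:

$$
C(\mathsf{SNR})\le\max_{\rho\in\{1,\ldots,N\}}g(\rho)=g\big(\rho(\mathsf{SNR})\big). \tag{5}
$$

The maximizing rank is

$$
\rho(\mathsf{SNR})=\begin{cases}n&\zeta_{n-1}\le\mathsf{SNR}<\zeta_n,\quad 1\le n<N\\ N&\zeta_{N-1}\le\mathsf{SNR},\end{cases} \tag{6}
$$

where $0=\zeta_0<\zeta_1<\cdots$ and, for $n\ge1$, $\zeta_n$ is the only positive root of

$$
f\!\left(\frac{N_{\rm r}N_{\rm t}\,\zeta_n}{n^2}\right)=f\!\left(\frac{N_{\rm r}N_{\rm t}\,\zeta_n}{(n+1)^2}\right),\qquad f(x)=\frac{\log_2(1+x)}{\sqrt x}. \tag{7}
$$

Maximizing $g$ over the real interval $[1,N]$ instead gives the explicit bound

$$
C(\mathsf{SNR})\le\begin{cases}\log_2(1+X^2)&X^2<c\\ (X/\sqrt c)\,\log_2(1+c)&c\le X^2<cN^2\\ N\log_2(1+X^2/N^2)&cN^2\le X^2.\end{cases} \tag{8}
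$$

Here $c=-1-2/W_0(-2/e^2)\approx3.92$ is the maximizer of $f$, with $W_0$ the principal branch of the Lambert function.

## V. Optimum Antenna Spacings for ULAs

Choose the spacings so that

$$
\eta=\frac{N_{\sf max}}{M},\qquad M=\max\big(N_{\sf max},\lceil\mu\rceil\big),\qquad \mu=\sqrt{\frac{c\,N_{\rm r}N_{\rm t}}{\mathsf{SNR}}}. \tag{9}
$$

Appendix B shows that, for all $N_{\rm r}$, $N_{\rm t}$, and $\mathsf{SNR}$,

$$
C(\boldsymbol H_\eta,\mathsf{SNR})\ge g\big(\rho(\mathsf{SNR})\big)-\left(2+\tfrac12\ln N\right)\log_2(1+c). \tag{10}
$$

The shortfall is at most logarithmic in $N$, whereas

$$
g\big(\rho(\mathsf{SNR})\big)\ge g(N)\ge N\log_2(1+\mathsf{SNR}). \tag{11}
$$

Together with (5), this gives, at every SNR,

$$
\lim_{N\to\infty}\frac{\max_{\eta\in[0,1]}C(\boldsymbol H_\eta,\mathsf{SNR})}{C(\mathsf{SNR})}=1, \tag{12}
$$

with no condition on $N_{\rm t}/N_{\rm r}$. In two regimes, the bound is met exactly for any numbers of antennas.

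### A. Low-SNR Regime

For $n=1$, (7) amounts to $1+X^2=(1+X^2/4)^2$, so $\zeta_1=8/(N_{\rm r}N_{\rm t})$. For $\mathsf{SNR}\le\zeta_1$ the bound (5) equals $g(1)$, which the rank-one channel $\boldsymbol H_0$ achieves. Hence $C(\mathsf{SNR})=\log_2(1+N_{\rm r}N_{\rm t}\mathsf{SNR})$.

### B. High-SNR Regime

For $\mathsf{SNR}\ge\zeta_{N-1}$ the bound equals $g(N)$. The channel $\boldsymbol H_1$ consists of $N$ complete rows or columns of a DFT matrix, so its $N$ singular values are equal and it achieves $g(N)$. Hence $C(\mathsf{SNR})=N\log_2(1+N_{\sf max}\mathsf{SNR}/N)$.

## VI. Reconfigurable ULAs

As observed in [5], $\eta$ can be tuned without altering the spacings. With $d_{\rm r}d_{\rm t}=\lambda D/N_{\sf max}$ and $\theta_{\rm t}=0$, (3) gives $\eta=\cos\theta_{\rm r}$. Rotating the receiver to $\theta_{\rm r}=\arccos(N_{\sf max}/M)$ therefore delivers (10) and attains capacity asymptotically. The same holds with the roles of transmitter and receiver exchanged.

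The angle recommended in [5] is slightly different, and corresponds to $\eta=\rho(\mathsf{SNR})/N$. Although nothing above depends on that choice, Appendix C shows that it satisfies

$$
C(\boldsymbol H_\eta,\mathsf{SNR})\ge g\big(\rho(\mathsf{SNR})\big)-6\sqrt{N(2+\ln N)}. \tag{13}
$$

By (11), it is asymptotically optimum as well.

## VII. Conclusion

The LOS capacity bound comes down to a quadratic identity, and its asymptotic attainment by ULAs to a harmonic sum. The two parts are linked by the allocation $p_n\propto\sigma_n^2$. It is the equality case of the Cauchy–Schwarz step in the first, and it turns the spectral efficiency into a Frobenius-norm estimate in the second.

## Appendix A

*The inequality in (5).* Given any channel and any powers, let $x_n=\sigma_n\sqrt{p_n}$. By (1) and the Cauchy–Schwarz inequality, $\sum_nx_n\le X$. The sum in (2) equals $\log_2\prod_n(1+x_n^2)$, which increases with every $x_n$. It thus suffices to maximize this product over the compact simplex $x_n\ge0$, $\sum_nx_n=X$.

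Suppose that a maximizer has two coordinates $a,b$ that are positive and distinct. They contribute the factor

$$
(1+a^2)(1+b^2)=(a+b)^2+(1-ab)^2. \tag{14}
$$

As these two coordinates vary with their sum fixed, their product sweeps the interval $[0,(a+b)^2/4]$, and its present value lies in the interior. But (14) is strictly convex in the product, so it can be increased, a contradiction.

All nonzero coordinates of a maximizer are therefore equal. If there are $\rho$ of them, each is $X/\rho$ and the spectral efficiency is $g(\rho)$. ∎

*The formulas (6)–(8).* The derivative of $f$ has the sign of $u(x)=\frac{2x}{1+x}-\ln(1+x)$. We have $u(0)=0$, $u'(x)=\frac{1-x}{(1+x)^2}$, and $u(x)\to-\infty$ as $x\to\infty$. So $u$ has a single positive zero $c>1$, and $f$ is strictly increasing before $c$ and strictly decreasing after it. With $w=-2/(1+c)>-1$, the equation $u(c)=0$ reads $we^w=-2/e^2$, which gives the stated value of $c$.

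Since $g(\rho)=Xf(X^2/\rho^2)$, the function $g$ increases up to $\rho=X/\sqrt c$ and decreases thereafter. This proves (8), and also

$$
g(\rho)\le\frac{X}{\sqrt c}\log_2(1+c)\qquad\text{for all }\rho>0. \tag{15}
$$

Finally, consider

$$
\frac{g(n+1)-g(n)}{X}=f\!\left(\frac{X^2}{(n+1)^2}\right)-f\!\left(\frac{X^2}{n^2}\right).
$$

This is negative for $0<X^2\le cn^2$, positive for $X^2\ge c(n+1)^2$, and strictly increasing in between. Hence (7) has exactly one positive root, and

$$
cn^2<N_{\rm r}N_{\rm t}\,\zeta_n<c(n+1)^2. \tag{16}
$$

The thresholds thus increase with $n$, and $g(n+1)\ge g(n)$ exactly when $\mathsf{SNR}\ge\zeta_n$. This proves (6). ∎

## Appendix B

Transposition preserves singular values, so we may assume that $N_{\rm t}=N$.

**Lemma 1.** *Let $M\ge N_{\sf max}$ be an integer and let $\eta=N_{\sf max}/M$. Then the numbers $\lambda_n=\sigma_n^2(\boldsymbol H_\eta)/M$ lie in $[0,1]$, and*

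$$
\sum_{n=0}^{N-1}\lambda_n^2\ge\frac{N_{\rm r}N_{\rm t}}{M}-1-\tfrac12\ln N. \tag{17}
$$

*Proof.* The $M\times M$ matrix $\boldsymbol P$ with entries

$$
P_{m,k}=\frac1M\sum_{n=0}^{N_{\rm r}-1}e^{j2\pi n(k-m)/M},\qquad 0\le m,k<M,
$$

is the orthogonal projection onto the span of $N_{\rm r}$ DFT basis vectors. Its leading $N\times N$ block is $\boldsymbol H_\eta^*\boldsymbol H_\eta/M$, so $\lambda_n\in[0,1]$. Because $\boldsymbol P\boldsymbol P^*=\boldsymbol P$, each row has squared norm $P_{m,m}=N_{\rm r}/M$. Adding over the first $N$ rows,

$$
\frac{N_{\rm r}N_{\rm t}}{M}=\sum_n\lambda_n^2+\sum_{m<N\le k}|P_{m,k}|^2. \tag{18}
$$

In the last sum, write $k\equiv m\pm\ell\pmod M$ with $1\le\ell\le M/2$. Summing the geometric series gives

$$
|P_{m,k}|\le\frac1{M\sin(\pi\ell/M)}\le\frac1{2\ell}.
$$

For each $\ell$ and each sign, $m\pm\ell$ must fall outside $\{0,\ldots,N-1\}$, which leaves at most $\min(\ell,N)$ values of $m$. The last sum in (18) is therefore at most half of

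$$
\sum_{\ell\ge1}\frac{\min(\ell,N)}{\ell^2}=\sum_{\ell=1}^N\frac1\ell+\sum_{\ell>N}\frac N{\ell^2}\le2+\ln N, \tag{19}
$$

and (17) follows. ∎

We now prove (10). If $\mu\le N_{\sf max}$, then $\eta=1$ and $X^2\ge cN^2$. By (16) this falls in the high-SNR regime of Section V-B, where there is no shortfall.

Otherwise $M=\lceil\mu\rceil$. Allocate the powers

$$
p_n=\frac{\sigma_n^2}{N_{\rm r}N_{\rm t}}\,\mathsf{SNR}, \tag{20}
$$

which add up to $\mathsf{SNR}$ by (1). Then $p_n\sigma_n^2=c\,(M/\mu)^2\lambda_n^2\ge c\lambda_n^2$. Since $\lambda_n^2\in[0,1]$, concavity of the logarithm gives

$$
C(\boldsymbol H_\eta,\mathsf{SNR})\ge\sum_n\log_2(1+c\lambda_n^2)\ge\log_2(1+c)\sum_n\lambda_n^2. \tag{21}
$$

The rounding costs less than one subchannel, because $N_{\sf max}<\mu\le M<\mu+1$ implies

$$
\frac X{\sqrt c}-\frac{N_{\rm r}N_{\rm t}}M=\frac{N_{\rm r}N_{\rm t}}{\mu M}\,(M-\mu)<1.
$$

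By Lemma 1, then, $\sum_n\lambda_n^2\ge X/\sqrt c-2-\frac12\ln N$. Substituting into (21) and applying (15) yields (10). ∎

## Appendix C

This appendix serves only the supplementary bound (13). Its comparison of the Dirichlet and sinc kernels is an idea taken from [7].

Write $\rho=\rho(\mathsf{SNR})$ and $\eta=\rho/N$, and assume again that $N_{\rm t}=N$. The case $\rho=N$ is Section V-B. If $\rho<N$, then (6) and (16) give $s:=X^2/\rho^2<4c$.

Now $M=N_{\rm r}/\eta$ need not be an integer. The numbers $\lambda_n=\sigma_n^2/M$ add up to $\rho$. Centering the receive index only changes the column phases of $\boldsymbol H_\eta$, and it shows that the $\lambda_n$ are the eigenvalues of the real symmetric $N\times N$ Toeplitz matrix $\boldsymbol T$ with coefficients $t_\ell$ below. Let $\boldsymbol Q$ be the ideal lowpass filter with impulse response $q_\ell$, an orthogonal projection on square-summable sequences. Here $t_0=q_0=\eta$ and, for $\ell\neq0$,

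$$
t_\ell=\frac{\sin(\pi\eta\ell)}{M\sin(\pi\ell/M)},\qquad q_\ell=\frac{\sin(\pi\eta\ell)}{\pi\ell}.
$$

For $0<z<1$ we have $\pi z(1-z)\le\sin\pi z\le\pi z$. (For the lower bound, take $z\le1/2$ by symmetry and use $\sin y\ge y-y^3/6$.) With $z=|\ell|/M$ and $M\ge N$, this gives $|t_\ell-q_\ell|\le1/(\pi(N-|\ell|))$ for $0<|\ell|<N$.

Extend vectors of $\mathbb C^N$ by zeros, and define $\boldsymbol E\boldsymbol v=\boldsymbol T\boldsymbol v-\boldsymbol Q\boldsymbol v$ for $\boldsymbol v\in\mathbb C^N$. Separating the rows of $\boldsymbol E$ inside and outside $\{0,\ldots,N-1\}$, and using (19),

$$
\|\boldsymbol E\|_{\rm F}^2\le\frac2{\pi^2}\sum_{\ell=1}^{N-1}\frac1{N-\ell}+\frac2{\pi^2}\sum_{\ell\ge1}\frac{\min(\ell,N)}{\ell^2}\le2+\ln N.
$$

For orthonormal eigenvectors $\boldsymbol v_n$ of $\boldsymbol T$, the decomposition

$$
\boldsymbol E\boldsymbol v_n=(\lambda_n-1)\boldsymbol Q\boldsymbol v_n+\lambda_n(\boldsymbol I-\boldsymbol Q)\boldsymbol v_n
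$$

is orthogonal, so $\|\boldsymbol E\boldsymbol v_n\|\ge\delta_n:=\min(\lambda_n,|1-\lambda_n|)$. Hence $\sum_n\delta_n^2\le2+\ln N$, and $\sum_n\delta_n\le\sqrt{N(2+\ln N)}$.

The function $\psi(z)=\ln(1+sz^2)-z\ln(1+s)$ vanishes at $0$ and $1$. For $z\ge0$, its derivative is the difference between $2sz/(1+sz^2)\in[0,\sqrt s]$ and the average of that quantity over $[0,1]$. Thus $|\psi'|\le\sqrt s$ and $\psi(\lambda_n)\ge-\sqrt s\,\delta_n$. The powers (20) give $p_n\sigma_n^2=s\lambda_n^2$, and therefore

$$
C(\boldsymbol H_\eta,\mathsf{SNR})\ge g(\rho)+\frac{\sum_n\psi(\lambda_n)}{\ln2}\ge g(\rho)-\frac{\sqrt s}{\ln 2}\sqrt{N(2+\ln N)}.
$$

Since $\sqrt s/\ln2<2\sqrt c/\ln2<6$, this proves (13). ∎

## References

[1] F. Bøhagen, P. Orten, and G. E. Øien, "Design of optimal high-rank line-of-sight MIMO channels," *IEEE Trans. Wireless Commun.*, vol. 6, no. 4, 2007.

[2] N. Chiurtu and B. Rimoldi, "Varying the antenna locations to optimize the capacity of multi-antenna Gaussian channels," in *Proc. IEEE ICASSP*, vol. 5, 2000, pp. 3121–3123.

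[3] A. M. Sayeed and V. Raghavan, "Maximizing MIMO capacity in sparse multipath with reconfigurable antenna arrays," *IEEE J. Sel. Topics Signal Process.*, vol. 1, no. 1, 2007.

[4] H. Do, N. Lee, and A. Lozano, "Capacity of line-of-sight MIMO channels," in *Proc. IEEE ISIT*, 2020, pp. 2044–2048.

[5] H. Do, N. Lee, and A. Lozano, "Reconfigurable ULAs for line-of-sight MIMO transmission," *IEEE Trans. Wireless Commun.*, 2021; arXiv:2004.12039.

[6] A. Edelman, P. McCorquodale, and S. Toledo, "The future fast Fourier transform?" *SIAM J. Sci. Comput.*, vol. 20, no. 3, 1998.

[7] Z. Zhu, S. Karnik, M. A. Davenport, J. Romberg, and M. B. Wakin, "The eigenvalue distribution of discrete periodic time-frequency limiting operators," arXiv:1707.05344, 2017.

[8] W. Hoeffding, "On the distribution of the number of successes in independent trials," *Ann. Math. Statist.*, vol. 27, no. 3, 1956.

[9] A. Kovačec, S. Kuhlmann, and C. Riener, "A note on extrema of linear combinations of elementary symmetric functions," arXiv:1103.0430, 2011.

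[10] H. J. Landau, "Necessary density conditions for sampling and interpolation of certain entire functions," *Acta Math.*, vol. 117, pp. 37–52, 1967.

[11] A. Pizzo and A. Lozano, "On Landau's eigenvalue theorem for line-of-sight MIMO channels," *IEEE Wireless Commun. Lett.*, vol. 11, no. 12, pp. 2565–2569, 2022.

[12] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, no. 6, pp. 585–595, 1999.
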